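\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[parfill]{parskip}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\opt}{\mathsf{OPT}}

\title{Online Scheduling of Equal-Length Jobs with One Random Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A link that transmits fixed-size packets, or a clinic that offers appointments of a standard length, must decide when to serve a request without knowing whether a more urgent one is about to arrive. We study the underlying problem: jobs of equal length arrive online with deadlines, and a single machine must complete as many as possible without preemption. Deterministic algorithms are at best $1/2$-competitive. Chrobak, Jawor, Sgall, and Tich\'y showed that the best ratio attainable with one fair random bit lies between $3/5$ and $5/8$, and left its value open. We prove that it is $5/8$. Our algorithm, \textsc{Relay}, tosses one coin to choose between two deterministic schedules that take turns serving the jobs that can wait. To our knowledge, it is also the first algorithm to beat $3/5$ with any amount of randomness. We further show that no randomized algorithm has a ratio above $29/39$, which improves the bound of $3/4$ of Goldman, Parwatikar, and Suri.
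\end{abstract}

\section{Introduction}

Scheduling equal-length jobs on one machine is a basic model of online admission control. A job becomes known at its release time, and is either processed without interruption before its deadline or lost. The goal is to complete as many jobs as possible. The competitive ratio of an algorithm is the worst-case ratio between the expected number of jobs that it completes and the number completed by an optimal offline schedule. The greedy algorithm is $1/2$-competitive, and no deterministic algorithm does better~\cite{BHS94,GPS00}.

The difficulty is already visible with one job that can wait. If the scheduler starts it at once, an urgent job may arrive a moment later and find the machine occupied. If the scheduler waits, an urgent job may arrive just when the waiting job has to be started. A random choice between the two actions reduces the loss. Goldman, Parwatikar, and Suri~\cite{GPS00} showed that randomization cannot give a ratio above $3/4$. Chrobak, Jawor, Sgall, and Tich\'y~\cite{CJST07} gave a $3/5$-competitive algorithm, \textsc{RandLock}, which uses a single fair bit, and proved that a fair bit cannot give more than $5/8$. They left both gaps open. We know of no improvement to any of these bounds since their work first appeared in 2004.

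Feng, Tang, Wang, and Wu~\cite{FTWW26} recently found the exact ratio of a one-bit algorithm for a related problem, online matching in convex bipartite graphs with neighborhoods of uniform length. Each of their two deterministic policies is only $1/2$-competitive, but the two cannot fail badly on the same input. Jobs and their possible start times also form a convex bipartite graph. Their theorem does not apply to it, because the windows have arbitrary lengths and nearby start times exclude each other. Their approach nevertheless invites us to return to the older question:
\begin{center}
\emph{What is the best competitive ratio for equal-length jobs with one fair random bit?}
\end{center}

\subsection{Our Results}

We answer this question exactly.

\begin{theorem}\label{thm:main}
Algorithm \textsc{Relay} uses one fair random bit and is $5/8$-competitive. This is the best possible ratio for algorithms that use one fair bit.
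\end{theorem}

The second sentence is the impossibility result of~\cite{CJST07}, and our contribution is the algorithm. \textsc{Relay} also tells every job at its release time whether it will be completed.

To explain the algorithm, consider two schedules $A$ and $B$ that simply take turns on the jobs that can wait. Suppose that $A$ starts a job $a$ with a distant deadline, and that a job $j$ with a window of just over two job lengths arrives a moment later. Both schedules will run $j$ at almost the same time. One urgent job can then be made to miss both of them, while the optimum has already served $j$. When $B$ finally runs $a$, two further jobs can make each schedule lose one more. Each schedule has then completed three jobs out of five.

\textsc{Relay} prevents this. Schedule $B$ starts $j$ \emph{early}, two job lengths before its last possible start, and then immediately starts one more job. This timing separates the two runs of $j$ whenever the optimum could have served $j$ beforehand.

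We also show that the bound of $3/4$ is not the true limit of randomization.

\begin{theorem}\label{thm:hard}
No randomized algorithm has a competitive ratio strictly larger than $29/39<0.7436$.
\end{theorem}

We do not determine the optimal ratio for an unlimited number of random bits. Our two theorems narrow its range from $[3/5,3/4]$ to $[5/8,29/39]$.

\subsection{Our Techniques}

Our analysis resembles that of Feng et al.~\cite{FTWW26}. They describe an instance by a one-dimensional function, use it to isolate two kinds of bad indices, and bound both kinds together by giving each chain of bad indices a proxy of its own. The coupling of two schedules, and the idea of charging an optimal job to its own copy and to the job running at its start, are due to Chrobak et al.~\cite{CJST07}.

\paragraph{Encoding a Schedule by a Load Function.}
We describe each schedule by a function $W(D)$, the time at which it would finish the accepted jobs that must start by time $D$. The largest $D$ with $W(D)>D$ is its horizon. The schedule is committed to being busy up to its horizon, and it accepts exactly the jobs whose windows extend further. Beyond the two horizons, taking turns keeps the queues within one job of each other.

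\paragraph{From Lost Jobs to Bad Jobs.}
Each schedule either completes a given optimal job or is busy when the optimum starts it. This alone gives the ratio $1/2$. We call an optimal job bad if neither schedule does both. There are two kinds of bad jobs: those missed by $B$, and those that the optimum postpones to a time when both schedules are idle. The ratio $5/8$ is equivalent to the statement that the bad jobs are no more numerous than certain credits earned by the two schedules.

\paragraph{Charging Argument for Bounding the Bad Jobs.}
We give every bad job a credit as its proxy. Each kind has a natural proxy, but these can coincide: in the example above, the postponed job $a$ and the missed urgent job both lay claim to $j$. The early rule resolves this conflict. We show that a separate credit can always be found near the run of a postponed job.

\subsection{Other Related Work}

\paragraph{Equal-Length Jobs.}
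If a job may be aborted and restarted, the optimal deterministic ratio is $2/3$~\cite{CJST07}. It is also $2/3$ on two machines without restarts~\cite{DZ06,GP08}, and Ding et al.~\cite{DESZ07} obtained a ratio that tends to $1-1/e$ as the number of machines grows. These results do not give randomized algorithms for one machine. If every job is duplicated, both copies may be placed on the same machine. Accepting a job at its release whenever the queue stays feasible is a standard device~\cite{GK03,GP08}. For weighted jobs and preemptive models, see~\cite{FPZ14,BHM26}.

\paragraph{Algorithms with Few Random Bits.}
Reingold, Westbrook, and Sleator~\cite{RWS94} initiated the study of algorithms whose number of random bits does not grow with the length of the input. In general online bipartite matching with $n$ offline vertices, about $\log\log n$ bits are necessary and sufficient to beat $1/2$~\cite{PB19,BNW23}. For our problem, a mixture of two deterministic algorithms with arbitrary probabilities cannot beat $2/3$~\cite{CJST07}. We do not know whether a biased coin attains that bound.

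\section{Preliminaries}

\paragraph{Notations.}
We write $[a,b]$ for $\{a,a+1,\ldots,b\}$ and $[a,b)$ for $[a,b-1]$.

As in~\cite{CJST07}, time is integral and all jobs have the same integer length $p\geq 1$. Job $j$ is revealed at its release time $r_j$. Its latest start time $l_j\geq r_j$ is its deadline minus $p$, and its \emph{window} is $[r_j,l_j]$. The job is \emph{tight} if $l_j=r_j$. A schedule that starts a job at time $u$ performs the \emph{run} $[u,u+p)$. The schedule \emph{runs} at the times that belong to its runs, and is \emph{idle} at all other times.

The competitive ratio of an algorithm is $\inf_{\mathcal I}\E[\alg(\mathcal I)]/\opt(\mathcal I)$, where $\alg$ and $\opt$ count completed jobs and the instance $\mathcal I$ is fixed in advance. An algorithm with one fair bit is a uniform mixture of two deterministic online algorithms.

For the analysis, fix an optimal schedule. Let $O$ be its set of jobs, and let $t_j$ be the time at which it starts $j\in O$. A run \emph{covers} $j\in O$ if it contains $t_j$. A run covers at most one job, and we call it \emph{empty} if it covers none.

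\section{A One-Bit Algorithm: \textsc{Relay}}

The algorithm simulates two schedules $A$ and $B$. Step $t$ of the simulation first handles the jobs released at time $t$, and then decides which jobs start at time $t$. The following quantities are defined at every moment of step $t$, for $X\in\{A,B\}$.

The queue $Q_X$ holds the jobs that $X$ has accepted and not yet started. It is sorted by $l_j$, with ties broken by order of acceptance. Schedule $X$ is \emph{free} if none of the runs it has started contains $t$. Let $c_X=t$ if $X$ is free, and otherwise let $c_X$ be the completion time of its current run. For an integer $D$, which we call a \emph{level}, let $n_X(D)$ and $m_X(D)$ be the numbers of jobs in $Q_X$ with $l_j\leq D$ and with $l_j>D$, respectively.

\begin{definition}[Load Function and Horizon]
The load function of $X$ is $W_X(D):=c_X+p\cdot n_X(D)$. Schedule $X$ is \emph{blocked} at level $D$ if $W_X(D)>D$. Its horizon $H_X$ is the largest level at which it is blocked, so that $H_X\geq t-1$. Let $H:=\max\{H_A,H_B\}$. A job is \emph{near} if $l_j\leq H$, and \emph{far} otherwise. Schedule $B$ is \emph{ready} if its first job is near or $m_B(H)>m_A(H)$.
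\end{definition}

\begin{tcolorbox}[title=\textsc{Relay}]
Choose $A$ or $B$ uniformly at random and follow it. In step $t$, do the following in order.
\begin{enumerate}
\item Offer the jobs released at $t$ one at a time. Schedule $X$ accepts $j$ if and only if $l_j>H_X$.
\item Every free schedule $X$ with $H_X\geq t$ starts its first job (an \emph{urgent} run).
\item If $B$ is free and ready, it starts its first job in each of the following cases. The run is named after the first case that applies.
\begin{itemize}
\item \emph{Hold:} some job $i$ with $l_i\geq t$ has been accepted by $B$ alone.
\item \emph{Early:} $A$ is in a solo run (see rule 4) that started at $s<t$, $B$ has been idle throughout $[s,t)$, and the first job $j$ of $B$ has $r_j>s$ and $l_j<t+2p$.
\item \emph{Encore:} an early run of $B$ completes at $t$, and no job released during that run was accepted by $A$ alone.
\end{itemize}
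\item If both schedules are still free and some queue is nonempty, one of them starts its first job (a \emph{solo} run). It is $B$ if $|Q_B|>|Q_A|$, and $A$ otherwise.
\end{enumerate}
\end{tcolorbox}

Every run of $A$ is urgent or solo. Just before a solo run starts at time $t$, we have $H=t-1$.

\subsection{Invariants}

\begin{lemma}\label{lem:basic}
The following hold for $X\in\{A,B\}$.
\begin{enumerate}
\item[(a)] Every job accepted by $X$ is started within its window.
\item[(b)] The values $W_X(D)$, $H_X$ and $H$ never decrease. If $X$ becomes or is blocked at level $D$ in step $t$, then it runs throughout $[t,D]$, and every job $k$ that it starts from that moment through time $D$ has $l_k\leq D$. In particular, $X$ runs throughout the window of every job that it rejects.
\item[(c)] If both schedules are idle at time $t$, then both queues are empty and $H=t-1$ throughout step $t$.
\end{enumerate}
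\end{lemma}
\begin{proof}
For (a), we show that in step $t$ we have $W_X(D)\leq D+p$ for all $D\geq t$, and $l_j\geq t$ for all $j\in Q_X$. An acceptance adds $p$ only at levels that are not blocked. Starting the first job $k$ leaves the levels $D\geq l_k$ unchanged, and gives $W_X(D)=t+p$ at the lower ones. If $X$ is idle at $t$, then $W_X(D)\leq D$ for all $D\geq t$. So no queued job has $l_j=t$, and the passage of time adds only $1\leq p$. If $X$ runs at $t$, the passage of time does not change $W_X$, and a queued job with $l_j=t$ would give $W_X(t)>t+p$.

None of these events decreases $W_X(D)$. If $X$ is free at a time $w\leq D$ and blocked at $D$, then $n_X(D)\geq 1$ and rule 2 applies. This proves (b). Part (c) follows from rules 2 and 4.
\end{proof}

The next lemma is the sense in which the schedules take turns.

\begin{lemma}[Alternation]\label{lem:alt}
At every moment, $0\leq m_B(D)-m_A(D)\leq 1$ for all $D\geq H$. When a solo run of a job $k$ starts, every job $j$ in either queue has $l_j\geq l_k$.
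\end{lemma}
\begin{proof}
Far jobs are accepted by both schedules, near jobs do not affect $m_X(D)$ for $D\geq H$, and $H$ never decreases. So it suffices to consider the start of a far job $k$. Only the levels $D\in[H,l_k)$ are affected.

If $A$ starts $k$, the run is solo and $m_A(H)=m_B(H)$. At each affected level,
\[
m_B(D)\geq m_A(D)=m_A(H)=m_B(H)\geq m_B(D).
\]
Hence the difference goes from $0$ to $1$, and $m_B(D)=m_B(H)$. If $B$ starts $k$, then $m_B(H)=m_A(H)+1$. At each affected level,
\[
m_A(D)+1\geq m_B(D)=m_B(H)=m_A(H)+1\geq m_A(D)+1.
\]
Hence the difference goes from $1$ to $0$, and $m_A(D)=m_A(H)$. In both cases, the other schedule has no far job $j$ with $l_j<l_k$. All queued jobs are far when a solo run starts, which gives the second claim.
\end{proof}

\begin{lemma}\label{lem:next}
Suppose that $A$ starts a solo run at time $s$. Then the next run of $B$ starts at some time $u\in[s+1,s+p]$, and it is urgent, early or solo. If it is not urgent, then all jobs released in $[s+1,u]$ are accepted by both schedules, and $n_B(D)\geq n_A(D)$ for all $D$ just before it starts. Moreover, $B$ is ready whenever it is free in rule 3 of a step in $[s+1,u]$.
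\end{lemma}
\begin{proof}
Just after $A$ starts, Lemma~\ref{lem:alt} gives $|Q_B|=|Q_A|+1$ and $n_B(D)\geq n_A(D)$ for all $D$. Consider a step $t\in[s+1,s+p]$ such that $B$ is idle throughout $[s,t)$ and does not start an urgent run at $t$. Then $B$ has accepted every job released in $[s+1,t]$.

So has $A$. Otherwise, consider the first such job $i$ that $A$ rejects. It is rejected because $W_A(D)>D$ for some $D\geq l_i$. After $B$ accepts it,
\[
W_B(D)\geq r_i+p\,(n_A(D)+1)>s+p+p\,n_A(D)=W_A(D)>D,
\]
so $B$ would start an urgent run at $r_i$.

Both relations between the queues therefore persist in step $t$. The hold case does not apply, since $A$ was not blocked at any level $D\geq s$ before its solo run. If the first job of $B$ is far, then $m_B(H)=|Q_B|>m_A(H)$, so $B$ is ready. Finally, if $t=s+p$, then $W_A\leq W_B$ at all levels. Thus $A$ does not start an urgent run, and rule 4 selects $B$.
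\end{proof}

To analyze the hold rule, we compare the total loads. Let $\Delta:=(c_A+p|Q_A|)-(c_B+p|Q_B|)$. For every level $D$,
\begin{equation}\label{eq:delta}
\Delta=W_A(D)-W_B(D)-p\,\bigl(m_B(D)-m_A(D)\bigr).
\end{equation}
Call a job $j$ \emph{forcing} if it is accepted by $A$ alone and $H_A\geq l_j$ just after its acceptance.

\begin{lemma}\label{lem:delta}
We always have $\Delta<p$. Moreover, $\Delta$ can pass from a nonpositive to a positive value only through the acceptance of a forcing job.
\end{lemma}
\begin{proof}
Initially $\Delta=0$. It increases only in two situations: by $1$ when a time unit passes with $A$ idle and $B$ running, and by $p$ when $A$ alone accepts a job. Just before either event, $H_A<H_B=H$. Hence $W_A(H)\leq H<W_B(H)$, and Equation~\eqref{eq:delta} and Lemma~\ref{lem:alt} give $\Delta\leq -1$. If $\Delta>0$ after an acceptance, then $W_A(D)>W_B(D)>D$ at the old value $D$ of $H$. The accepted job has latest start time at most $D$, so it is forcing.
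\end{proof}

\begin{lemma}\label{lem:hold}
Schedule $B$ runs throughout the window of every job that it alone accepts. Moreover, there is an injection from the hold runs that start far jobs to the forcing jobs.
\end{lemma}
\begin{proof}
Let $B$ alone accept $i$, and let $D$ be the value of $H_A=H$ just before, so that $D\geq l_i$. Just after the acceptance, $\Delta<0$ by Lemma~\ref{lem:delta}.

Suppose that $B$ is free in rule 3 of a step $t\in[r_i,l_i]$, so that $H_B=t-1$. Since the acceptance of $i$, schedule $A$ has not been idle. Nor has $A$ alone accepted a job, because that would require $H_B>H_A\geq l_i$. Hence $\Delta$ is still negative. If $B$ has no near job, then $W_B(H)=t\leq H<W_A(H)$, and Equation~\eqref{eq:delta} gives $m_B(H)>m_A(H)$. So $B$ is ready in any case, and the hold rule applies. This proves the first claim.

Associate with every hold run of a far job a job $i$ that causes it, and define $D$ as above. Just after $i$ is accepted,
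\[
D-p<W_B(D)\leq D.
\]
The first inequality follows from $\Delta<0$, $W_A(D)>D$, Equation~\eqref{eq:delta} and Lemma~\ref{lem:alt}. The second holds because otherwise all runs that $B$ starts up to time $l_i$ would be urgent. Starting a far job adds $p$ to $W_B(D)$, so $i$ is associated with only one run.

Just before $i$ is accepted, we have $W_B(D)\leq D-p$ and $W_A(D)>D$, which gives $\Delta>0$. Just after, $\Delta<0$. By Lemma~\ref{lem:delta}, a forcing job is accepted before the first such job $i$, and between any two of them. Map each run to the last forcing job accepted before its job $i$.
\end{proof}

\subsection{From Lost Jobs to Bad Jobs}

For $j\in O$, let $\kappa(j)$ be the number of schedules that accept $j$ plus the number of schedules that run at $t_j$. By Lemma~\ref{lem:basic}(b), each schedule contributes at least $1$, so $\kappa(j)\in\{2,3,4\}$.

\begin{definition}[Bad Jobs]
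A job $j\in O$ is \emph{bad} if $\kappa(j)=2$. A bad job is \emph{missed} if $B$ rejects it, and \emph{postponed} otherwise.
\end{definition}

A missed job is covered by a run of $B$. If $j$ is postponed, then $B$ is idle at $t_j$. By Lemma~\ref{lem:hold}, schedule $A$ also accepts $j$, and so it is also idle at $t_j$.

We now distribute \emph{credits}.
\begin{itemize}
\item A job $j\in O$ that is not bad receives $2\kappa(j)-5\in\{1,3\}$ credits.
\item A job outside $O$ receives two credits for each schedule that accepts it.
\item An empty run receives two credits.
\end{itemize}
Every job that is accepted by some schedule and is not bad has at least one credit. We single out one as its \emph{base credit}, and call the others its \emph{bonus credits}.

Let $|A|$ and $|B|$ be the numbers of runs of the two schedules. Count each run twice, once for the job that it executes and once for the job, if any, that it covers. This gives
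\begin{equation}\label{eq:main}
4\,(|A|+|B|)-5\,|O|=\#\{\text{credits}\}-\#\{\text{bad jobs}\}.
\end{equation}
Since $\E[\alg]=(|A|+|B|)/2$, the ratio $5/8$ follows if we assign to every bad job a credit, called its \emph{proxy}, so that all proxies are distinct.

\section{Bounding the Number of Bad Jobs}

\subsection{Closed Runs and Witnesses}

\begin{definition}[Closed and Open Runs]
A run $[u,u+p)$ of a job $k$ by $B$ is \emph{closed} if $l_k\leq H$ at the end of rule 1 in step $u+p$. Otherwise it is \emph{open}. We also call $k$ itself closed or open.
\end{definition}

\begin{lemma}\label{lem:closed}
\begin{enumerate}
\item[(a)] Every open run is a solo run, an encore, or a hold run that starts a far job.
\item[(b)] If $k$ is closed, then some schedule runs at each time in its window. In particular, $k$ is not bad.
\item[(c)] If $k$ is closed and $A$ starts a solo run at a time $s\in[r_k,l_k]$, then $k\in Q_B$ at time $s$.
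\end{enumerate}
\end{lemma}
\begin{proof}
A run that starts a near job is closed, and this includes all urgent runs. Consider an early run $[u,u+p)$ of a job $j$. By Lemma~\ref{lem:next}, schedule $A$ also accepted $j$. If $A$ starts $j$ before $u+p$, it does so urgently, and $j$ is near. Otherwise $W_A(l_j)\geq u+2p>l_j$ in step $u+p$. This proves (a).

For (b), some schedule runs while $k$ waits in $Q_B$, by Lemma~\ref{lem:basic}(c). After the run of $k$, some schedule is blocked at a level at least $l_k$. For (c), if $B$ had started $k$ before $s$, its run would be complete by $s$. We would then have $H\geq l_k\geq s$, which excludes a solo run.
\end{proof}

A closed run can thus pay for the missed job that it covers with the base credit of its own job. The work lies in paying for the open runs and the postponed jobs. The following credits will serve this purpose.

\begin{definition}[Witness]
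A job $k$ is a \emph{witness} in either of the following cases.
\begin{itemize}
\item Some schedule accepts $k$, and $k\notin O$. The \emph{witness credit} of $k$ is a fixed bonus credit of $k$.
\item Schedule $B$ accepts $k$, and $k\in O$ is covered by a closed run that immediately follows another run of $B$. The \emph{witness credit} of $k$ is the base credit of the job executed in that closed run.
\end{itemize}
\end{definition}

Distinct witnesses have distinct witness credits. The next two lemmas produce witnesses.

\begin{lemma}\label{lem:inside}
Let $[u,u+p)$ be a run of $B$, and let $k$ be a job accepted by $B$. Suppose that in some step of this run, $B$ is blocked at a level $D\geq l_k$. If the optimum does not start $k$ before $u+p$, then $k$ is a witness.
\end{lemma}
\begin{proof}
We may assume that $k\in O$, so that $t_k\in[u+p,D]$. By Lemma~\ref{lem:basic}(b), schedule $B$ runs throughout $[u,D]$, and the run that covers $k$ starts a near job.
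\end{proof}

Call a run $[u,u+p)$ of $B$ \emph{quiet} if it is not urgent and $H_B<u+p$ until the end of step $u+p-1$. During a run that is neither urgent nor quiet, $B$ is blocked at some level $D\geq u+p=c_B$, and therefore $n_B(D)\geq 1$.

\begin{lemma}\label{lem:quiet}
Suppose that a quiet run covers a missed job $i$. Then $A$ rejects $i$, and hence runs at $t_i$. Moreover, every job released during the run and accepted by $A$ alone is a witness.
\end{lemma}
\begin{proof}
Let the run be $[u,u+p)$. A job that is rejected by $B$ and whose window meets the run must be released after $u$, and its latest start time is less than $u+p$. If $A$ accepted $i$, then $W_A(l_i)\geq r_i+p>l_i$. So $A$ would run at $t_i$, and $i$ would not be bad. A job released during the run and accepted by $A$ alone has its window inside the run. It differs from $i$, so it is not in $O$.
\end{proof}

\subsection{Proxies for Missed Jobs}\label{sec:missed}

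We first treat the two kinds of open runs that Lemma~\ref{lem:hold} does not handle.

\begin{lemma}\label{lem:solo}
If an open solo run of $B$ covers a missed job, then some witness is released during that run.
\end{lemma}
\begin{proof}
Let the run be $[u,u+p)$, and let it cover $i$. Since the run is open, Lemma~\ref{lem:alt} shows that the jobs queued at time $u$ stay far throughout the run.

If the run is not quiet, then during it $B$ is blocked at a level $D$ and has a queued job $k$ with $l_k\leq D$. This job is released after $u$, and it differs from $i$. So the optimum does not start it before $u+p$, and Lemma~\ref{lem:inside} applies.

If the run is quiet, then $A$ runs at $t_i$ by Lemma~\ref{lem:quiet}. That run of $A$ is urgent and starts at some $v\in[u+1,t_i]$. Just before it starts, $v+np>D$ for some level $D\geq v$, where $n=n_A(D)\geq 1$. These $n$ jobs are released after $u$. If $B$ had accepted all of them, we would have $D\geq u+p$ and $W_B(D)\geq u+p+np>D$, which contradicts quietness. So $A$ alone accepted one of them, and this job is a witness by Lemma~\ref{lem:quiet}.
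\end{proof}

\begin{lemma}\label{lem:encore}
Suppose that an early run of a job $j$ is followed by an open encore that covers a missed job. Then $j\notin O$, or the early run covers no missed job.
\end{lemma}
\begin{proof}
Let the early run be $[u,u+p)$, and let it start during the solo run $[s,s+p)$ of $A$. Since the encore is open, $B$ has no near job in its queue when the encore starts. In particular, the early run is quiet.

Suppose that $j\in O$ and that the early run covers a missed job $i$. Both runs of $B$ cover missed jobs and $l_j<u+2p$, so $s<r_j\leq t_j<u$. Job $j$ was already the first job of $B$ in step $u-1$, and the early rule did not apply then. Hence $l_j\geq u+2p-1$. Also, $t_i\geq t_j+p>s+p$.

By Lemma~\ref{lem:quiet}, schedule $A$ starts an urgent run at some $v\in[s+p,t_i]$. This is its first run after the solo run, because $v<s+2p$. Let $D\geq v$ be a level at which $A$ is blocked just before this start. By Lemma~\ref{lem:next} and the encore rule, at that moment
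\[
n_B(D)\geq n_A(D)\ \text{ if } D<l_j,
\qquad
n_B(D)\geq n_A(D)-1\ \text{ if } D\geq l_j.
\]
We have $n_A(D)\geq 1$ in the first case. In the second case $D\geq u+2p-1\geq v+p$, so $n_A(D)\geq 2$. Either way $B$ has a near job, and this job is still queued when the encore starts. This is a contradiction.
\end{proof}

Now let $i$ be a missed job, and let $\rho$ be the run of $B$ that covers it. By Lemma~\ref{lem:closed}(a), exactly one of the following cases defines the proxy of $i$.
\begin{enumerate}
\item[(M1)] If $\rho$ is closed, use the base credit of the job executed in $\rho$.
\item[(M2)] If $\rho$ is an open hold run, use the base credit of the forcing job given by Lemma~\ref{lem:hold}. A forcing job is not bad, since $A$ accepts it and runs throughout its window.
\item[(M3)] If $\rho$ is an open solo run, use the credit of the witness given by Lemma~\ref{lem:solo}.
\item[(M4)] If $\rho$ is an open encore, let $j$ be the job of the preceding early run. If $j\in O$, use its base credit. Otherwise $j$ has three bonus credits, as both schedules accept it. Use one that is not its witness credit.
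\end{enumerate}

\subsection{Proxies for Postponed Jobs}

Let $a$ be a postponed job. By Lemma~\ref{lem:basic}(c), both queues are empty at $t_a$, and $H<t_a\leq l_a$ up to that time. So $a$ is far when $A$ starts it, and this run is a solo run $[s,s+p)$. Let $\rho=[u,u+p)$ be the next run of $B$. By Lemma~\ref{lem:next}, we have $s<u\leq s+p$ and $u+p\leq t_a$.

We call $S(a):=[s,u+p)$ the \emph{stretch} of $a$. No other solo run of $A$ starts in $S(a)$, so distinct postponed jobs have disjoint stretches. Let $s^+$ be the next time after $s$ at which $A$ starts a solo run, or $\infty$ if there is none.

Call a job \emph{new} if it is released after $s$. By Lemma~\ref{lem:alt}, every job $k$ that is queued at time $s$ has $l_k\geq l_a$. We will use the following consequence repeatedly.
\begin{itemize}
\item[($\ast$)] Let $k$ be in a queue at some time in $[s,t_a]$. If $k$ is near at that time, or if $k$ is closed, then $l_k<l_a$. If $l_k<l_a$, then $k$ is new.
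\end{itemize}

A \emph{surplus} is an empty run, or a job $k\in O$ with $\kappa(k)=4$. Its \emph{date} is the start of the run or the time $t_k$, respectively. A surplus has two credits that are not base credits.

\begin{lemma}\label{lem:postponed}
At least one of the following holds.
\begin{enumerate}
\item[(P1)] Some surplus has its date in $[s,s^+)$.
\item[(P2)] The run $\rho$ is closed, and some witness is released in $S(a)$.
\item[(P3)] The run $\rho$ is closed and covers no missed job, and (M4) does not use the base credit of its job.
\item[(P4)] Some open job $i\in O$ that both schedules accept has $t_i\in S(a)$.
\item[(P5)] Some closed job $i\in O$ has $t_i\in S(a)$ and is in $Q_B$ when an open run starts. This open run is $\rho$, or an encore that follows $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
If the run of $a$ by $A$ is empty, or if $\rho$ is empty, then (P1) holds. So let them cover $i_0$ and $i_1$, respectively. These jobs may be equal, and they are the only jobs that the optimum starts in $S(a)$. If $i_0\neq i_1$, then $t_{i_0}<u$. In that case $B$ is idle at $t_{i_0}$, and both schedules accept $i_0$ by Lemmas~\ref{lem:basic}(b) and~\ref{lem:hold}. By Lemma~\ref{lem:closed}(c), if $i_0$ or $i_1$ is closed, then $B$ did not start it before $s$.

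\medskip\noindent\emph{Case 1: $\rho$ is open.}
By Lemmas~\ref{lem:next} and~\ref{lem:closed}(a), $\rho$ is a solo run. So $u=s+p$ and $i_0\neq i_1$. If $i_0$ is open, then (P4) holds. Otherwise it is in $Q_B$ when $\rho$ starts, and (P5) holds.

\medskip\noindent\emph{Case 2: $\rho$ is closed and $i_1$ is not missed.}
Then (P3) holds, unless $\rho$ is an early run of some job $j$ and is followed by an open encore. Assume that it is.

We claim that both schedules accept $i_1$. Suppose that $B$ rejects it. Then it is released during $\rho$, and $A$ accepts it because it is not missed. This contradicts the encore rule. Suppose that $B$ alone accepts it. Then it is released after $s$, and by Lemma~\ref{lem:next} after $u$. So it is a near job in $Q_B$ when the encore starts, and the encore would be closed. This proves the claim.

If $i_0=i_1$, then $\kappa(i_0)=4$ and (P1) holds. Otherwise one of the two jobs differs from $j$. If that job is open, then (P4) holds. If it is closed, then it is in $Q_B$ when the encore starts, and (P5) holds.

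\medskip\noindent\emph{Case 3: $\rho$ is closed and $i_1$ is missed.}
Suppose for the moment that $i_0\neq i_1$. If $i_0$ is open, then (P4) holds, so assume that it is closed. By ($\ast$), it is new and $l_{i_0}<l_a$. In step $u-1$ it is in $Q_B$, so the first job of $B$ is new as well. The early rule did not apply in that step. We may therefore assume that
\begin{equation}\label{eq:slack}
i_0\neq i_1\quad\Longrightarrow\quad l_{i_0}\geq u+2p-1.
\end{equation}

Suppose that in some step of $\rho$, schedule $B$ is blocked at a level $D\geq l_k$, where $k\neq i_0$ is a new job that $B$ has accepted by then. Then $k\neq i_1$, and Lemma~\ref{lem:inside} gives (P2). Assume from now on that this does not happen. We show that $\rho$ is quiet.
\begin{itemize}
\item Suppose that $\rho$ is urgent, with $B$ blocked at a level $D\geq u$ just before it starts. By ($\ast$) and our assumption, the only job counted in $n_B(D)$ is $i_0$. Then $i_0\neq i_1$ and $l_{i_0}\leq D<u+p$, contrary to Equation~\eqref{eq:slack}.
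\item Suppose that $B$ is blocked during $\rho$ at a level $D\geq u+p$. Then some queued job is counted in $n_B(D)$, and it must be $i_0$. This job was already in $Q_B$ when $\rho$ started. So the job $k\neq i_0$ executed in $\rho$ has $l_k\leq l_{i_0}\leq D$. It is new by ($\ast$), contrary to our assumption.
\end{itemize}
By Lemma~\ref{lem:quiet}, schedule $A$ rejects $i_1$ and runs at $t_{i_1}$. The same lemma gives (P2) if $A$ alone accepts a job released during $\rho$. So assume that it does not. With Lemma~\ref{lem:next}, this means that $B$ accepts every job that is released in $[s+1,u+p)$ and accepted by $A$. Two subcases remain.

\medskip\noindent\emph{Case 3a: $t_{i_1}\geq s+p$.}
Then $i_0\neq i_1$, and $A$ starts an urgent run at some $v\in[s+p,t_{i_1}]$. Just before this start, $v+np>D$ for some level $D\geq v$, where $n=n_A(D)\geq 1$. By ($\ast$), these $n$ jobs are new, so $B$ also accepted them. One of them, say $k$, differs from $i_0$. Indeed, otherwise $n=1$ and $l_{i_0}\leq D<v+p\leq u+2p-1$, contrary to Equation~\eqref{eq:slack}.

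If $k\notin O$, then (P2) holds. Otherwise $t_k\in[u+p,D]$. Schedule $A$ runs at $t_k$, and $s^+>D$. If $B$ also runs at $t_k$, then $\kappa(k)=4$ and (P1) holds.

So let $B$ be idle at $t_k$, and let $m$ be the number of runs that it starts in $[u+p,t_k)$. At least $n-1-m$ of the $n$ jobs are still in $Q_B$ at time $t_k$, and $B$ is not blocked at $D$. Hence
\[
t_k+(n-1-m)\,p\leq D<v+np,
\qquad\text{so}\qquad
t_k<v+(m+1)\,p\leq t_{i_1}+(m+1)\,p.
\]
The optimum therefore starts fewer than $m$ jobs strictly between $t_{i_1}$ and $t_k$. One of the $m$ runs is empty, and (P1) holds.

\medskip\noindent\emph{Case 3b: $t_{i_1}<s+p$.}
Then $i_0=i_1$ and $u<s+p$. So $\rho$ is an early run of a new job $j$, which both schedules accept. If $j\notin O$, then (P2) holds. Otherwise $t_j\in[u+p,u+2p)$.

We claim that $B$ starts a run at $u+p$. By the encore rule, it suffices to show that $B$ is ready if it is free in rule 3 of that step. The jobs that were in $Q_B$ at time $s$ are still there, so $u+p<t_a$. Thus the current value $D$ of $H$ satisfies $l_j\leq D<l_a$. Just after $A$ started $a$, we had $m_B(D)=|Q_B|=|Q_A|+1=m_A(D)+1$. Since then, the jobs whose latest start time exceeds $D$ have been accepted by both schedules, and none has been started. This proves the claim.

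Hence $B$ runs throughout $[u,u+2p)$, and $s^+>t_j$. If $A$ runs at $t_j$, then $\kappa(j)=4$ and (P1) holds. Otherwise $j\notin Q_A$ at time $t_j$, since we would have $W_A(l_j)\geq t_j+p>l_j$. So the run of $j$ by $A$ lies within $[s+p,t_j)$, strictly between $t_{i_1}$ and $t_j$. Since $t_j-t_{i_1}<2p$, this run is empty, and (P1) holds.
\end{proof}

We choose the proxy of $a$ according to the first alternative that holds.
\begin{itemize}
\item In (P1), use a credit of the surplus that is not a base credit.
\item In (P2), use the witness credit.
\item In (P3), use the base credit of the job executed in $\rho$.
\item In (P4), use the base credit of $i$. This job is not bad, since both schedules accept it and a run covers it.
\item In (P5), use the base credit of the job $k$ executed in the open run.
\end{itemize}
The last credit exists. Indeed, $l_k\leq l_i$, and $i$ is released by the time $B$ starts $k$. By Lemmas~\ref{lem:basic}(c) and~\ref{lem:closed}(b), some schedule runs at each time in the window of $k$, so $k$ is not bad.

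\subsection{The Proxies Are Distinct}

\begin{lemma}\label{lem:distinct}
No credit is the proxy of two bad jobs.
\end{lemma}
\begin{proof}
We first check that no witness is used twice. In (M3), the witness is released during an open solo run of $B$. In (P2), it is released during a stretch in which the only run of $B$ is closed. All these intervals are pairwise disjoint. We now go through the credits by type.

\emph{Credits of empty runs, and bonus credits of jobs in $O$.} These are used only in (P1), and the intervals $[s,s^+)$ are pairwise disjoint.

\emph{Bonus credits of jobs outside $O$.} Such a job gives at most one witness credit, and at most one other credit in (M4).

\emph{Base credits of jobs that $B$ rejects.} These are used only in (M2), which is injective.

\emph{Base credits of closed jobs.} If the closed run covers a missed job, its credit is used only in (M1). Here we use Lemma~\ref{lem:encore} to exclude (M4). Suppose that the run covers no missed job. If it immediately follows another run of $B$, its credit is used only as the witness credit of the job that it covers. If it follows an idle time of $B$, its credit is used only in (M4) or (P3). Each of these rules uses it at most once, and (P3) excludes (M4).

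\emph{Base credits of open jobs.} These are used only in (P4) and (P5). Each of the two rules uses a job at most once, because the stretches are disjoint and each determines its own runs of $B$.

It remains to exclude that a job $k$ is used in (P5) by $a$ and in (P4) by another postponed job $a'$. Let $i$ be the closed job in (P5), let $S(a)=[s,u+p)$, and let $s'$ be the first time in $S(a')$. By ($\ast$) applied to $a$, we have $l_k\leq l_i<l_a$, and $k$ is released after $s$. Since $t_k\in S(a')$, the stretch of $a'$ comes after that of $a$. Thus
\[
r_i<u+p\leq s'\leq t_k\leq l_i.
\]
By Lemma~\ref{lem:closed}(c), job $i$ is in $Q_B$ at time $s'$, and Lemma~\ref{lem:alt} gives $l_{a'}\leq l_i$. So $t_{a'}\in[s',l_i]$ lies in the window of $i$. By Lemma~\ref{lem:closed}(b), some schedule runs at $t_{a'}$. This contradicts that $a'$ is postponed.
\end{proof}

By Lemma~\ref{lem:distinct} and Equation~\eqref{eq:main}, we have $4(|A|+|B|)\geq 5|O|$. Therefore \textsc{Relay} is $5/8$-competitive.

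\section{Tightness and Impossibility Results}

\subsection{Tightness of \textsc{Relay}}

The following result of Chrobak et al.\ completes the proof of Theorem~\ref{thm:main}. We include a proof for completeness.

\begin{theorem}[\cite{CJST07}]
A uniform mixture of two deterministic online algorithms has competitive ratio at most $5/8$.
\end{theorem}
\begin{proof}
Let $p\geq 3$, and call the two algorithms $A$ and $B$. Both are deterministic, so we may simulate them while constructing the instance. Release job 1 with window $[0,6p]$. Any three other runs exclude at most $6p-3$ of its start times, so the optimum can always add it to three other jobs.

If neither algorithm starts job 1, the ratio is $0$. Otherwise, let $A$ be the first to start it, at time $t$. Release a tight job 2 at $t+1$, which $A$ misses. If $B$ does not complete both jobs, the ratio is at most $1/2$. So assume that $B$ runs job 2 and starts job 1 at some $t'\geq t+p+1$.

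Release job 3 with window $[t'+1,t'+p+2]$. If $A$ starts it at $t'+1$, release a tight job 4 at $t'+2$, which both algorithms miss. Otherwise release a tight job 4 at $t'+p+1$, so that neither algorithm can complete both job 3 and job 4. In each case the optimum completes four jobs, $A$ at most two, and $B$ at most three.
\end{proof}

\subsection{A $29/39$ Upper Bound for Any Algorithm}

\paragraph{Construction of the Hard Instance.}
Let $p\geq 6$. Let $a$, $b$ and $f$ be jobs with windows $[0,p+5]$, $[p,3p+4]$ and $[2p,4p+2]$, respectively. We use six weighted instances. In each of them, the optimum completes every job.

\begin{center}
\begin{tabular}{c|l|l|l|c|c}
Instance & Jobs & Tight jobs at & Optimal starts of $a,b,f$ & $\opt$ & Weight\\ \hline
$\mathcal I_0$ & $a$ & $5$ & $p+5$ & 2 & 4\\
$\mathcal I_1$ & $a,b$ & $p+3,\ 2p+4$ & $0,\ 3p+4$ & 4 & 2\\
$\mathcal I_2$ & $a,b$ & $p+3,\ 3p+3$ & $0,\ 2p+3$ & 4 & 2\\
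$\mathcal I_3$ & $a,b,f$ & $2p+1,\ 3p+2$ & $0,\ p,\ 4p+2$ & 5 & 1\\
$\mathcal I_4$ & $a,b,f$ & $2p+1,\ 4p+1$ & $0,\ p,\ 3p+1$ & 5 & 1\\
$\mathcal I_5$ & $a,b,f$ & $3p,\ 4p$ & $0,\ p,\ 2p$ & 5 & 1
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The weighted sum of the optima is $39$. Let a deterministic algorithm complete $z_i$ jobs on $\mathcal I_i$. By averaging over the random bits, it suffices to show that
\begin{equation}\label{eq:yao}
4z_0+2(z_1+z_2)+(z_3+z_4+z_5)\leq 29.
\end{equation}
Say that $a$ is \emph{prompt} if it is started before time $5$. All six instances agree before that time. Say that $b$ is \emph{prompt} if it is started before time $p+3$. The last five instances agree before that time. Clearly $z_0\leq 2$, and $z_0\leq 1$ if $a$ is prompt.

\medskip\noindent\emph{The instances $\mathcal I_1$ and $\mathcal I_2$.}
They agree before time $2p+4$. To have $z_2=4$, the algorithm must start $b$ at $2p+3$, and it then misses the last tight job of $\mathcal I_1$. So $z_1+z_2\leq 7$. If $b$ is prompt, the tight job at $p+3$ is missed in both instances, and $z_1+z_2\leq 6$.

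If $a$ is not prompt, then it conflicts with the tight job at $p+3$, so $z_1,z_2\leq 3$. Suppose that both equal $3$. Then $b$ and the second tight job are completed in both instances. Instance $\mathcal I_2$ forces $b$ to start by $2p+3$, and then $\mathcal I_1$ forces it to start by $p+4$. Such a run conflicts both with $a$ and with the tight job at $p+3$, a contradiction. So $z_1+z_2\leq 5$.

\medskip\noindent\emph{The instances $\mathcal I_3$, $\mathcal I_4$ and $\mathcal I_5$.}
They agree before time $2p+1$, and the first two agree before time $3p+2$. Let $Z=z_3+z_4+z_5$, and let $g$ be the number of jobs started before $2p+1$. All further starts lie in $[2p+1,4p+2]$, so there are at most three of them in each instance. If there are three, none of them is at $3p$ or $4p$. Since $a$ has expired, $\mathcal I_5$ has at most two further starts. Note also that if two runs complete by time $2p+2$, they are runs of $a$ and $b$, and both jobs are prompt.
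\begin{itemize}
\item If $g\leq 1$, then $Z\leq 3+3+3+2=11$.
\item If $g=3$, then both jobs are prompt and $f$ starts at $2p$. So $Z\leq 9+1+1+2=13$.
\item If $g=2$ and the machine is free at $2p+1$, then both jobs are prompt. Three further starts in $\mathcal I_4$ require $f$ to start at $3p+1$, which loses the last tight job of $\mathcal I_3$. So $Z\leq 6+5+2=13$.
\item If $g=2$ and the machine is not free at $2p+1$, then $Z\leq 6+2+2+2=12$. Unless both jobs are prompt, the machine is not free before $2p+3$. Two further starts in $\mathcal I_4$ then require a start in $[2p+3,3p+1]$, which loses the last tight job of $\mathcal I_3$. So in that case $Z\leq 6+3+2=11$.
\end{itemize}
Thus $Z\leq 13$, and $Z\leq 11$ unless both jobs are prompt.

The left side of Equation~\eqref{eq:yao} is therefore at most $4+12+13$ if both jobs are prompt, at most $4+14+11$ if only $a$ is prompt, and at most $8+10+11$ if $a$ is not prompt. Each of these sums equals $29$.
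\end{proof}

\section*{Declaration for the Use of AI}
The results and the text of this paper were produced by an AI system. The proofs have not been checked by a referee or by a proof assistant.

\end{document}
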